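# Optimal sample complexity of continuous-variable quantum state learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many copies are needed to learn the characteristic function of an $n$-mode bosonic state, to accuracy $\epsilon$ and up to sign, at a point $|\alpha|^2\le\kappa n$ named after the measurements. Coroi and Oh showed that entangled measurements and reflected states together give an exponential advantage. We determine its size. For fixed $\kappa$, the entanglement-free sample complexity is $\Theta(\epsilon^{-2}B^n)$, where $B=e^\kappa$ for $\kappa\le1$ and $B=e\kappa$ for $\kappa\ge1$. Heterodyne detection is therefore optimal only up to $\kappa=1$; beyond it, a randomized unbalanced variant is optimal. Without reflected states, the same cost persists under joint measurements on up to order $\epsilon^{-2}n\log n$ copies, where earlier bounds stopped at $O(1/\epsilon)$ copies. With reflected states and sufficiently many modes, the $O(\epsilon^{-4})$ cost of Bell measurement is optimal among all collective measurements. Finally, without an energy constraint, learning the sign is exponentially hard even with reflected states and joint measurements on order $n/\epsilon^2$ copies.

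---

Joint measurements on several copies of a quantum system can reduce the cost of learning it exponentially [1,2]. For continuous-variable (CV) systems, such an advantage was proved for displacement channels [3] and then observed experimentally [4].

For CV states, Coroi and Oh [5], building on Refs. [6,7], showed that a Bell measurement (BM) on a state and its phase-space reflection learns the characteristic function up to sign from $O(\epsilon^{-4})$ copies. They placed the entanglement-free (EF) cost between $\epsilon^{-2}(1+0.99\kappa)^n$ and $\epsilon^{-2}e^{\kappa n}$. For joint measurements on $K\le0.22/\epsilon$ copies without reflected states, they proved $\Omega(K^{-1}\epsilon^{-2}(1+0.99\kappa)^{n/2})$. They left open both the EF gap and whether the sign can be learned efficiently.

Subramanian, Kwon, and Jiang [8] recently sharpened the multi-copy bounds in a channel framework that includes state learning. Their bosonic bound has base $\sqrt{1+(0.99\kappa)^2}$ per output mode, and they obtain $\Omega(K^{-3}\epsilon^{-4})$ with conjugate access. Both results assume $K=O(1/\epsilon)$. Related bounded-$K$ results hold for qubits and qudits [9,10].

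Here we close the EF gap, which requires improving both of its sides, and we extend the lower bounds well past $K=O(1/\epsilon)$ (Table I).

**Table I.** Sample complexity for fixed $\kappa$.

| Setting | Earlier bounds [5,8] | This work |
|---|---|---|
| EF, with or without reflected states | $\Omega(\epsilon^{-2}(1+0.99\kappa)^n)$, $O(\epsilon^{-2}e^{\kappa n})$ | $\Theta(\epsilon^{-2}B^n)$ |
| $K$-copy, no reflected states | exponential for $K=O(1/\epsilon)$ | $\Theta(\epsilon^{-2}B^n)$ for $K\lesssim\epsilon^{-2}n\log n$ |
| Unrestricted, reflected states | $\Omega(\epsilon^{-2})$, $O(\epsilon^{-4})$ | $\Theta(\epsilon^{-4})$ for $n\gtrsim\epsilon^{-2}$ |
| With sign, $K$-copy, reflected states | open | $\Theta(\epsilon^{-2}B^n)$ for $K=O(\epsilon^{-2})$ |

*Problem Setup.—* The characteristic function of an $n$-mode state is $\chi_{\hat\rho}(\alpha)=\mathrm{Tr}[\hat\rho\hat D(\alpha)]$, where $\hat D(\alpha)$ is the displacement operator. For a known symmetric unitary $U$, the reflected state is defined by $\chi_{\hat\rho^{(U)}}(\alpha)=\chi_{\hat\rho}(U\alpha^*)$.

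**Definition 1 (Learning task [5]).** *A scheme measures $N$ copies, keeps only classical data, and then receives $\alpha\in\mathbb C^n$ with $|\alpha|^2\le\kappa n$. For every $\hat\rho$ and every such $\alpha$, its output $\tilde u$ must satisfy $\min_\pm|\pm\tilde u-\chi_{\hat\rho}(\alpha)|\le\epsilon$ with probability at least $1-\delta$. The signed task requires $|\tilde u-\chi_{\hat\rho}(\alpha)|\le\epsilon$ instead.*

A *$K$-copy scheme* proceeds in rounds, each applying an arbitrary POVM to at most $K$ fresh copies. The POVM, the number of copies, and their types ($\hat\rho$ or, if allowed, $\hat\rho^{(U)}$) may depend on earlier outcomes. EF schemes have $K=1$.

We assume $n\ge2$ throughout and take $\delta=1/3$ in lower bounds. We write $\bar\kappa=\max\{1,\kappa\}$ and

$$
B=B(\kappa)=\begin{cases}e^{\kappa},&\kappa\le1,\\ e\kappa,&\kappa\ge1.\end{cases}\tag{1}
$$

Implied constants are absolute unless $\kappa$ is said to be fixed.

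*Randomized heterodyne protocol.—* Send each copy through a fresh Haar-random passive interferometer. Mix each output mode with vacuum on a beam splitter of transmissivity

$$
T=\frac12\left(1+\sqrt{\frac{\bar\kappa-1}{\bar\kappa+1}}\right),\tag{2}
$$

and measure $\hat x$ on the transmitted port and $\hat p$ on the other. We call this randomized heterodyne detection (RHD). It needs only passive optics and homodyne detectors, and for $\kappa\le1$ it is equivalent to ordinary heterodyne detection.

**Theorem 1 (RHD).** *RHD solves the signed task, without reflected states, using $N=O(\epsilon^{-2}B^n\log(1/\delta))$ copies.*

*Proof idea.* (See Supplemental Material (SM) Sec. S2.) The unbalanced splitter measures half of the quadratures with less noise than heterodyne detection does. We weight each sample by how well its random setting suits the query. The value (2) balances the gain from favorable settings against their rarity. ∎

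Randomized Gaussian measurements also appear in CV classical shadows [11] and in single-mode sensing at a prescribed frequency [12]. The weighting is that of heteroscedastic deconvolution [13].

*Without entangled measurements.—* No adaptive or non-Gaussian single-copy scheme improves on the base $B$.

**Theorem 2 (Single-copy lower bound).** *Let $\epsilon\le0.245$. Any EF scheme for the learning task, even with reflected states, needs*

$$
N=\Omega(\bar\kappa^{-1}\epsilon^{-2}B^n).\tag{3}
$$

*For $\epsilon\le0.1225$, this also holds under the promise $\hat\rho=\hat\rho^{(U)}$.*

The main ingredient is the following uncertainty relation.

**Lemma 1 (Spherical average).** *For any $n$-mode state $\hat\omega$ and $\gamma$ uniform on the sphere $|\gamma|^2=\kappa n$,*

$$
\mathbb E_\gamma|\chi_{\hat\omega}(\gamma)|^2\le\lambda(\kappa)\equiv2\bar\kappa B^{-n}.\tag{4}
$$

*Proof sketch.* (See SM Secs. S3–S5.) References [3,5] bound a Gaussian average over $\gamma$, which can be dominated by atypically short vectors. We continue the Gaussian width to complex values and Fourier invert, which isolates one radius and gives Lemma 1. We then hide the peak of a three-peak state [5] on that sphere. Each copy contributes $O(\epsilon^2\lambda)$ to the squared total variation distance (TVD) from the thermal hypothesis. ∎

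Sharp inequalities are known for $L^p$ norms of $\chi$ [14] and for its concentration on centered balls [15]. Lemma 1 controls a single sphere, which avoids losing any power of $n$.

For $\kappa=2$ and $n=100$, the exponential factor was previously located between $10^{47.4}$ and $10^{86.9}$. Theorems 1 and 2 show that it is $(2e)^{100}\approx10^{73.5}$, attained with $T\approx0.79$.

*Without reflected states.—* Joint measurements on many copies of $\hat\rho$ do no better than RHD.

**Theorem 3 (No reflected states).** *Let $\epsilon\le0.245$ and $\mu\equiv\min\{\kappa n,n-1\}\ge32$. Consider a $K$-copy scheme for the learning task without reflected states.*

*(a) If $K\le\mu\ln\mu/(66\epsilon^2)$, then $N=\Omega(\bar\kappa^{-1}\epsilon^{-2}B^n)$.*

*(b) If $K\le\mu\ln\mu/(66\epsilon)$, then $N=\Omega(K^{-1}\bar\kappa^{-1}\epsilon^{-2}B^n)$, even for inputs with mean photon number at most $50\kappa n^2$.*

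*Proof sketch.* (See SM Secs. S4 and S6.) A term of the likelihood ratio involving $k$ copies displaces one collective set of modes by $\sqrt k\gamma$. Lemma 1 suppresses its mean square by a further factor $k^{-\mu}$, which gives (b).

For (a), we mix many widely displaced three-peak states, each with its own random sign. One query compensates all these signs at once, through the successive digits of a single coordinate. Each copy then effectively carries an independent sign that is disclosed only after the measurements. This makes the terms of the likelihood ratio orthogonal. ∎

Taking $K=N$ shows that, for fixed $\kappa$, every scheme without reflected states needs $\Omega(\epsilon^{-2}n\log n)$ copies. Reflected states are thus necessary for an $n$-independent cost, however large the quantum memory.

*With both resources.—* The same hidden signs let us treat arbitrary collective measurements.

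**Theorem 4 (Unrestricted lower bound).** *Let $\epsilon\le0.245$, and allow reflected states and any joint measurement.*

*(a) If $\min\{n,\kappa n\}\ge\epsilon^{-2}$, the learning task needs $N=\Omega(\epsilon^{-4})$.*

*(b) For fixed $\kappa$ and every $n\ge2$, it needs*

$$
N=\Omega\left(\min\left\{\epsilon^{-2}B^n,\ \frac{\epsilon^{-4}}{\ln\epsilon^{-1}\,\ln\ln\epsilon^{-1}}\right\}\right).\tag{5}
$$

*Proof idea.* (See SM Sec. S7.) Given the learner's outcome, the hidden signs are distributed as the results of weak measurements of strength $O(\epsilon)$. Order $\epsilon^{-2}$ such measurements, for different $\gamma$, can be performed jointly. Their results cannot all predict a further copy well, which limits the information per copy. ∎

Hence, for fixed $\kappa$, the better of BM and RHD is always optimal up to the logarithms in Eq. (5).

*Sign ambiguity.—* BM determines only $\chi_{\hat\rho}^2$. The missing bit is as costly as EF learning.

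**Theorem 5 (Sign lower bound).** *Let $\epsilon\le1/4$. Any $K$-copy scheme for the signed task, even with reflected states, needs*

$$
N=\Omega\big(\bar\kappa^{-1}\epsilon^{-2}e^{-18K\epsilon^2}B^n\big).\tag{6}
$$

*Proof idea.* (See SM Sec. S8.) Only terms involving an odd number of copies carry the sign. In such a term the commutators of original and reflected copies cannot cancel, so Lemma 1 still applies. ∎

The bound is exponential for $K\le n\ln B/(36\epsilon^2)$. It is consistent with known sign-recovery methods, which either know the queries in advance [6] or pay for the logarithm of the dimension [7].

*Conclusion.—* For fixed $\kappa$ and large $n$, we have determined the optimal costs with and without entangled measurements up to constants, when reflected states are available. Their ratio is $\Theta(\epsilon^2B^n)$.

Three limitations remain. First, Theorems 3(a), 4, and 5 use the absence of an energy bound in Definition 1. Their hard states have energy that is finite but exponential in $N^2$, so they do not settle the energy-constrained problem. Second, a factor $\bar\kappa$ separates our upper and lower bounds when $\kappa$ grows. Third, at constant $\epsilon$ we have not proved an exponential bound for unlimited $K$ without reflected states.

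---

# Supplemental Material

## S1. Preliminaries

Let $R^2=\kappa n$, and let $\hat N$ be the total photon number. We use the standard identities [16]

$$
\hat D(\alpha)\hat D(\beta)=e^{2i\,\mathrm{Im}(\beta^\dagger\alpha)}\hat D(\beta)\hat D(\alpha),\tag{S1}
$$

$$
\int\frac{d^{2n}y}{\pi^n}\,\hat D(y)\hat O\hat D^\dagger(y)=\mathrm{Tr}[\hat O]\,I,\tag{S2}
$$

$$
\int\frac{d^{2n}\gamma}{\pi^n}\,e^{-z|\gamma|^2}\hat D(\sqrt2\gamma)=(1+z)^{-n}\left(\frac{z-1}{z+1}\right)^{\hat N}.\tag{S3}
$$

For real $z>1$, Eq. (S3) is the expansion of a thermal operator. By analyticity it holds for all $\mathrm{Re}\,z>0$.

Let $\hat\tau=(1-\nu^2)^n\nu^{2\hat N}$ be a thermal state, with $0<\nu<1$. Set $\Sigma^2=(1+\nu)/(1-\nu)$ and $\sigma^2=(1-\nu^2)/(2\nu)$. A Gaussian integral (Sec. S5 of Ref. [5]) gives

$$
\mathrm{Tr}[\hat\tau^{1/2}\hat D^\dagger(\gamma)\hat\tau^{1/2}\hat D(\alpha)]=\exp\left[-\frac{|\alpha|^2+|\gamma|^2}{2\Sigma^2}-\frac{|\alpha-\gamma|^2}{2\sigma^2}\right].\tag{S4}
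$$

Reflected states for different $U$ are related by known passive unitaries, so we take $U=I$. For symmetric inputs, the factorization $U=VV^{\mathrm T}$ with $V$ unitary gives the same reduction.

## S2. Upper bound for entanglement-free schemes

*Proof of Theorem 1.* The interferometer turns the characteristic function into $\beta\mapsto\chi_{\hat\rho}(V\beta)$, with $V$ Haar random. Write $\hat a=\hat x+i\hat p$ and $r=T/(1-T)$, so that $r+1/r=2\bar\kappa$. The rescaled outcomes $X,P\in\mathbb R^n$ are the values of the commuting observables $\hat x+r^{-1/2}\hat x_{\rm vac}$ and $\hat p-r^{1/2}\hat p_{\rm vac}$.

Given a query $\alpha$, let $\beta=V^\dagger\alpha=\beta_R+i\beta_I$. Since $\hat D(\beta)=e^{2i(\beta_I\cdot\hat x-\beta_R\cdot\hat p)}$,

$$
\mathbb E\big[e^{2i(\beta_I\cdot X-\beta_R\cdot P)}\,\big|\,V\big]=\chi_{\hat\rho}(\alpha)\,w(\beta),\qquad w(\beta)=e^{-(r|\beta_R|^2+|\beta_I|^2/r)/2}.
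$$

Let $W(u)$ be the average of $w^2$ over the sphere $|\beta|^2=u$. It decreases with $u$. The estimator

$$
Z=\frac{w(\beta)}{W(|\alpha|^2)}\,e^{2i(\beta_I\cdot X-\beta_R\cdot P)}
$$

satisfies $\mathbb EZ=\chi_{\hat\rho}(\alpha)$ and $\mathbb E|Z|^2=1/W(|\alpha|^2)\le1/W(\kappa n)$. Median-of-means estimation of its real and imaginary parts therefore needs $O(\epsilon^{-2}W(\kappa n)^{-1}\log(1/\delta))$ copies.

For $\kappa\le1$ we have $r=1$ and $W(\kappa n)=e^{-\kappa n}$.

For $\kappa>1$, note that $w^2/\pi^n$ is a probability density on $\mathbb C^n$. Under it, $|\beta|^2=G_1/r+rG_2$, where $G_1,G_2$ are independent Gamma variables of shape $n/2$ and unit scale. Thus $|\beta|^2$ has mean $\kappa n$, variance $n(2\kappa^2-1)\le2\kappa^2n$, and density

$$
f(u)=\frac{u^{n-1}W(u)}{(n-1)!}.
$$

For $n\ge2$, $f$ is a convolution of log-concave densities, so it is log-concave. Jensen's inequality and the Gaussian bound on differential entropy give

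$$
\ln f(\kappa n)\ge\int f\ln f\ge-\tfrac12\ln(4\pi e\kappa^2n).
$$

Using $n!\ge\sqrt{2\pi n}\,(n/e)^n$, we conclude that

$$
W(\kappa n)=\frac{\kappa\,n!}{(\kappa n)^n}\,f(\kappa n)\ge\frac{(e\kappa)^{-n}}{\sqrt{2e}}.\qquad∎
$$

## S3. Spherical averages

*Proof of Lemma 1.* Let $A(u)$ be the average of $|\chi_{\hat\omega}|^2$ over $|\gamma|^2=u$. Set $g(u)=u^{n-1}A(u)/(n-1)!$ for $u\ge0$, and $g(u)=0$ otherwise. This function is continuous.

We have $|\chi_{\hat\omega}(\gamma)|^2=\chi_{\hat\omega}(\gamma)\chi_{\hat\omega}(-\gamma)=\chi_{\hat\omega_-}(\sqrt2\gamma)$, where $\hat\omega_-$ is the state of the difference modes of $\hat\omega\otimes\hat\omega$. For $\mathrm{Re}\,z>0$ we have $|z-1|<|z+1|$, so Eq. (S3) gives

$$
\left|\int_0^\infty e^{-zu}g(u)\,du\right|\le|1+z|^{-n}.
$$

Put $z=x+it$ with $x>0$. The right side is integrable in $t$ because $n\ge2$. Fourier inversion yields

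$$
e^{-xu}g(u)\le I_n(1+x)^{1-n},\qquad I_n=\int\frac{dt}{2\pi}(1+t^2)^{-n/2}=\frac{\Gamma(\frac{n-1}2)}{2\sqrt\pi\,\Gamma(\frac n2)}.
$$

Hence $A(u)\le I_n(n-1)!\,e^{xu}[(1+x)u]^{1-n}$. At $u=\kappa n$, choose $1+x=1/\kappa$ if $\kappa<1$, and let $x\downarrow0$ otherwise. Both cases give

$$
A(\kappa n)\le C_n\,\bar\kappa B^{-n},\qquad C_n=I_n\,n!\,(e/n)^n.
$$

Here $C_2=e^2/4<2$. For $n\ge3$ we have $I_n^2\le I_{n-1}I_n=1/[2\pi(n-2)]$. Stirling's bound then gives $C_n\le e^{1/(12n)}\sqrt{n/(n-2)}<2$. ∎

The function $\lambda$ is continuous, and $-d\ln\lambda/d\ln\kappa$ equals $\kappa n$ for $\kappa<1$ and $n-1$ for $\kappa>1$. Therefore

$$
\lambda(k\kappa)\le k^{-\mu}\lambda(\kappa)\qquad(k\ge1).\tag{S5}
$$

Define the Hermitian contraction $\hat S_\gamma=\frac i2[\hat D^\dagger(\gamma)-\hat D(\gamma)]$. Consider several copies, each labeled original or reflected. Let $\hat S_j$ act on copy $j$ as $\hat S_\gamma$ or $\hat S_{\gamma^*}$, respectively.

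**Lemma 2.** *Let $J$ be a set of copies, and let $q\ne0$ be the number of original copies in $J$ minus the number of reflected ones. For any joint state $\hat\omega$ and $\gamma$ uniform on $|\gamma|=R$,*

$$
\mathbb E_\gamma\Big(\mathrm{Tr}\Big[\hat\omega\prod_{j\in J}\hat S_j\Big]\Big)^2\le\lambda(|q|\kappa).
$$

*Proof.* The product is an average, with unimodular coefficients, of $2^{|J|}$ operators $\exp(\gamma\cdot\hat d^\dagger-\gamma^*\cdot\hat d)$, where

$$
\hat d=\sum_{j\in J\ \rm original}\pm\hat a_j+\sum_{j\in J\ \rm reflected}\pm\hat a_j^\dagger.
$$

The components satisfy $[\hat d_l,\hat d_{l'}^\dagger]=q\,\delta_{ll'}$. So $\hat d/\sqrt q$ (if $q>0$) or $\hat d^\dagger/\sqrt{|q|}$ (if $q<0$) is a set of $n$ annihilation operators. The expectation of each exponential is the characteristic function of the reduced state of these modes, evaluated at $\sqrt q\gamma$ or $-\sqrt{|q|}\gamma^*$. Apply Lemma 1 and convexity. ∎

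From now on, $\lambda$ denotes $\lambda(\kappa)$.

## S4. Input states and revealed hypothesis testing

### A. Three-peak states

We use the states of Ref. [5], written as

$$
\hat\rho_{\gamma,s}=\hat\tau^{1/2}(I+s\eta\hat S_\gamma)\hat\tau^{1/2},\qquad s\in\{0,\pm1\},\quad0<\eta<1.
$$

They are positive and have unit trace. By Eq. (S4),

$$
\chi_{\hat\rho_{\gamma,s}}(\alpha)=\chi_{\hat\tau}(\alpha)+\frac{is\eta}2\,e^{-\frac{|\alpha|^2+|\gamma|^2}{2\Sigma^2}}\Big(e^{-\frac{|\alpha-\gamma|^2}{2\sigma^2}}-e^{-\frac{|\alpha+\gamma|^2}{2\sigma^2}}\Big),\tag{S6}
$$

with $\chi_{\hat\tau}$ real. The reflection of $\hat\rho_{\gamma,s}$ is $\hat\rho_{\gamma^*,s}$. As $\nu\to1$, $\chi_{\hat\rho_{\gamma,s}}(\gamma)\to is\eta/2$, uniformly on compact sets of nonzero $\gamma$.

### B. Two games

Alice draws $\gamma$ from a distribution on a compact set $\Gamma\subset\{0<|\gamma|\le R\}$. Unless stated otherwise, $\gamma$ is uniform on $|\gamma|=R$. She also draws a uniform hypothesis $h\in\{0,1\}$. Bob's $j$th copy is $\hat\rho_{\gamma,hb_j}$ or, if he is allowed to request it, its reflection. After all measurements, Alice reveals $\gamma$ and $b=(b_1,\dots,b_N)$, and Bob guesses $h$.

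In the *fixed-sign game*, all $b_j=1$. This is essentially the game of Ref. [5]. Take $\eta=4.05\epsilon$ and $\nu$ so close to 1 that $\mathrm{Im}\,\chi_{\hat\rho_{\gamma,1}}(\gamma)>2\epsilon$. A learning scheme then wins with probability at least $2/3$, by querying $\gamma$ and testing whether $|\mathrm{Im}\,\tilde u|>\epsilon$. If $R\ge1$, the choice $\Sigma^2=100R^2$ suffices. The mean photon number is then at most $2n\nu^2/(1-\nu^2)\le n\Sigma^2/2=50\kappa n^2$.

In the *random-sign game*, the $b_j$ are independent uniform signs. This is a discrimination problem with post-measurement information [17]. Its *signed version* has $h\in\{\pm1\}$. Although the copies are no longer identical, a learning scheme still wins.

**Lemma 3 (Hidden signs).** *Let $4\epsilon<\eta<1$. If an $N$-copy scheme solves the learning task, then for some $\nu$ a strategy with the same resources wins the random-sign game with probability at least $5/8$. The same holds for the signed task and the signed game when $2\epsilon<\eta<1$.*

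*Proof.* Fix $\xi\in(0,1)$ with $4\xi<\eta/2-2\epsilon$, or with $2\xi<\eta/2-\epsilon$ in the signed case. By Eq. (S6) and compactness, we can choose $\nu$ and then $\ell\in(0,R)$ such that

$$
|\chi_{\hat\rho_{\gamma,s}}(\alpha)-is\eta/2|\le\xi\quad\text{for all }s,\ \gamma\in\Gamma,\ |\alpha-\gamma|\le2\ell.\tag{S7}
$$

Set $M=12N^2$, $Y_1=2\pi/\ell$, and $Y_{m+1}=2\pi Y_m/\xi$. Let $y_m=-iY_me_1$, where $e_1$ is the first basis vector. Displacing a state by $y_m$ multiplies its characteristic function by $e^{2iY_m\mathrm{Re}\,\alpha_1}$. In particular, this displacement commutes with reflection.

*Choice of query.* Let $c\in\{\pm1\}^M$. The middle half of any interval of length $2\pi/Y_m$ contains a solution $x$ of $e^{2iY_mx}=c_m$. On the subinterval of length $\xi/Y_m=2\pi/Y_{m+1}$ centered there, $|e^{2iY_mx}-c_m|\le\xi$. Nesting these intervals for $m=1,\dots,M$ gives $t\in[0,\ell]$ such that

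$$
\alpha(\gamma,c)=(1-\ell/R)\gamma+te_1
$$

satisfies $|e^{2iY_m\mathrm{Re}\,\alpha_1}-c_m|\le\xi$ for every $m$. Moreover, $|\alpha|\le R$ and $|\alpha-\gamma|\le2\ell$.

*Choice of state.* Define

$$
\hat\varrho=\frac1M\sum_{m=1}^M\hat D(y_m)\,\hat\rho_{\gamma,hc_m}\,\hat D^\dagger(y_m).
$$

Since $c_m^2=1$, Eq. (S7) gives $|\chi_{\hat\varrho}(\alpha(\gamma,c))-ih\eta/2|\le2\xi$. An $\epsilon$-accurate output therefore determines $h$, through $|\tilde u|$ or, in the signed case, through the sign of $\mathrm{Im}\,\tilde u$.

*Simulation.* Draw $c$ uniformly, and prepare the $j$th copy of $\hat\varrho$ by drawing an independent uniform label $m_j$. The scheme identifies $h$ with probability at least $2/3$. Two labels coincide with probability at most $N^2/(2M)=1/24$. Conditioned on distinct labels, the success probability is thus at least $5/8$.

Bob reproduces this conditioned experiment exactly. He draws distinct uniform labels, displaces his $j$th copy by $y_{m_j}$, and runs the scheme. After the reveal, he sets $c_{m_j}=b_j$, draws the other entries of $c$ uniformly, and queries $\alpha(\gamma,c)$. ∎

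We may fix Bob's private randomness. In either game, winning with probability at least $5/8$ requires

$$
\mathbb E_{\gamma,b}\,\mathrm{TVD}\ge1/4\tag{S8}
$$

between the outcome distributions of the two hypotheses.

### C. TVD upper bound

Let $\Delta(p,q)=\int(p-q)^2/(p+q)$. The next lemma is a form of the known subadditivity of the Hellinger distance [18]. We include a short proof.

**Lemma 4.** *Let $P,Q$ be mutually absolutely continuous laws of a finite outcome sequence, with conditional laws $p_t,q_t$ in round $t$. Write $\Delta_t=\Delta(p_t,q_t)$. Then $\mathrm{TVD}(P,Q)^2\le6\,\mathbb E_P\sum_t\Delta_t$.*

*Proof.* Let $Z_t$ be the likelihood ratio $dQ/dP$ after $t$ rounds, which is a martingale under $P$. Let $Z_*$ be its first value that is at least 2, or its final value if there is none. Since $\int\sqrt{p_tq_t}\ge1-\Delta_t/2$, each round before stopping lowers the conditional mean of $\sqrt{Z_t}$ by at most $\sqrt2\Delta_t/2$. Using $\mathbb E_PZ_*=1$,

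$$
\mathbb E_P(1-\sqrt{Z_*})^2=2(1-\mathbb E_P\sqrt{Z_*})\le\sqrt2\,\mathbb E_P\sum_t\Delta_t.
$$

Also, $\mathrm{TVD}=\mathbb E_P(1-Z_{\rm final})_+\le\mathbb E_P|1-Z_*|$. The claim follows from Cauchy–Schwarz and $\mathbb E_P(1+\sqrt{Z_*})^2\le4$. ∎

Take $P$ to be the law under $h=0$, or under $h=+1$ in the signed game. In both cases, the history before a round is independent of $\gamma$ and of the signs of unused copies. For $h=0$, every copy is $\hat\tau$. For $h=+1$, every used copy becomes $\hat\tau$ after averaging over its own sign, and $\Delta_t$ depends on past signs only through the history.

Equation (S8), Lemma 4, and Jensen's inequality now give the following criterion:

$$
\text{if every POVM on }K'\le K\text{ copies has }\ \mathbb E_{\gamma,b}\Delta\le K'\theta,\quad\text{then}\quad N\ge\frac1{96\,\theta}.\tag{S9}
$$

Consider one such POVM $\hat\Pi(o)$. Let $p_0$ be its outcome law on $\hat\tau^{\otimes K'}$, and let $\mathbb E_o$ denote the average over $p_0$. Define states $\hat\omega_o$ by

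$$
(\hat\tau^{1/2})^{\otimes K'}\,\hat\Pi(o)\,(\hat\tau^{1/2})^{\otimes K'}=p_0(o)\,\hat\omega_o,
$$

read as a Radon–Nikodym derivative for continuous outcomes. They do not depend on $\gamma$ or $b$. The likelihood ratio of hypothesis $h$ relative to $p_0$ is

$$
L_h(o)=\mathrm{Tr}\Big[\hat\omega_o\prod_j(I+hb_j\eta\hat S_j)\Big]=\sum_J(h\eta)^{|J|}b_JS_J,\tag{S10}
$$

where $b_J=\prod_{j\in J}b_j$ and $S_J=\mathrm{Tr}[\hat\omega_o\prod_{j\in J}\hat S_j]$. For the hypotheses $h\in\{0,1\}$, we have $\Delta\le\mathbb E_o(L_1-1)^2$.

## S5. Lower bound for entanglement-free schemes

*Proof of Theorem 2.* Use the fixed-sign game with $\eta=4.05\epsilon<1$. For one copy of either type, Eq. (S10) and Lemma 2 give $\mathbb E_\gamma\Delta\le\eta^2\lambda$. By Eq. (S9),

$$
N\ge\frac1{96\eta^2\lambda}\ge\frac{B^n}{3150\,\bar\kappa\,\epsilon^2}.
$$

For symmetric inputs, take $\eta=8.1\epsilon<1$. By choosing the type of each copy with a fair coin, Bob obtains copies of the symmetric state $(\hat\rho_{\gamma,h}+\hat\rho_{\gamma^*,h})/2$. For $h=0$ its characteristic function is real. For $h=1$, Eq. (S6) shows that the imaginary part at $\gamma$ tends to $\eta/4>2\epsilon$ as $\nu\to1$, except on the null set $\gamma^*=\pm\gamma$.

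Choose $\nu$ so that this imaginary part exceeds $2\epsilon$ with probability at least $15/16$. Bob then wins with probability at least $\frac23\cdot\frac{15}{16}=\frac58$, and again $N\ge1/(96\eta^2\lambda)$. ∎

## S6. Lower bound without reflected states

Define $F_\mu(x)=\sum_{k\ge1}k^{-\mu}x^k/k!$. We first show that

$$
F_\mu(x)\le2x\qquad\text{for }\mu\ge16,\quad0\le x\le\tfrac14\mu\ln\mu.\tag{S11}
$$

It suffices to prove $(2x)^j/j!\le(j+1)^\mu$ for $j\ge1$, since the term $k=j+1$ is then at most $2^{-j}x$.

If $j+1\ge\sqrt\mu$, then $(2x)^j/j!\le e^{2x}\le\mu^{\mu/2}\le(j+1)^\mu$. Otherwise, monotonicity of $j/\ln(j+1)$ gives $j/\ln(j+1)\le2\sqrt\mu/\ln\mu$. Since $2x\le\mu^2$, we obtain $j\ln(2x)\le4\sqrt\mu\ln(j+1)\le\mu\ln(j+1)$. This proves Eq. (S11).

*Proof of Theorem 3.* Let $\eta=4.05\epsilon$. All copies are original, so Lemma 2 and Eq. (S5) give $\mathbb E_\gamma S_J^2\le|J|^{-\mu}\lambda$ for $J\ne\emptyset$.

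(a) In the random-sign game, the monomials $b_J$ are orthonormal. Therefore

$$
\mathbb E_{\gamma,b}\Delta\le\sum_{k\ge1}\binom{K'}k\eta^{2k}k^{-\mu}\lambda\le\lambda F_\mu(K'\eta^2)\le2K'\eta^2\lambda,
$$

because the assumption on $K$ implies $K\eta^2\le\frac14\mu\ln\mu$. Equation (S9) gives $N\ge1/(192\eta^2\lambda)$.

(b) In the fixed-sign game, Minkowski's inequality gives

$$
\sqrt{\mathbb E_\gamma\Delta}\le\sqrt\lambda\,F_{\mu/2}(K'\eta)\le2K'\eta\sqrt\lambda.
$$

Here Eq. (S11) applies because $\ln(\mu/2)\ge\frac45\ln\mu$ for $\mu\ge32$, so that $K\eta\le\frac\mu8\ln\frac\mu2$. Equation (S9) gives $N\ge1/(384K\eta^2\lambda)$. The photon-number bound was shown in Sec. S4 B. ∎

## S7. Lower bound for unrestricted schemes

We prove Theorem 4 using the random-sign game with $\eta=4.05\epsilon$. Any scheme can be simulated by a single POVM on $N$ copies of each type.

### A. Reduction to predicting one copy

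By Eq. (S10), the joint law of $(o,b)$ under $h=1$ is

$$
p_0(o)\,\mathrm{Tr}\Big[\hat\omega_o\prod_{j=1}^{2N}\frac{I+b_j\eta\hat S_j}2\Big].
$$

Thus, given $o$ and $\gamma$, the signs are distributed as the outcomes of the weak measurements $\{(I\pm\eta\hat S_j)/2\}$ on $\hat\omega_o$. Under $h=0$, $o$ has the same law and the signs are uniform.

By Eq. (S8) and Pinsker's inequality, the relative entropy between the two joint laws, averaged over $\gamma$, is at least $1/8$. A sign with mean $x$ has relative entropy at most $x^2$ from a uniform sign. The chain rule therefore gives

$$
\frac18\le2N\eta^2v,\qquad v\equiv\sup_{\hat\omega,\,j}\ \mathbb E_\gamma\mathbb E_{b_{<j}}\langle\hat S_j\rangle_{b_{<j}}^2.\tag{S12}
$$

Here $\langle\cdot\rangle_{b_{<j}}$ refers to the state of copy $j$ conditioned on the weak measurements of the earlier copies. Fix $\hat\omega$ and $j$, and call copy $j$ the target. We treat an original target; for a reflected one, conjugate the points on which the target is evaluated.

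### B. Joint weak measurements

Let $k=\lfloor\eta^{-2}\rfloor\ge\eta^{-2}/2$. Any $k$ binary measurements of strength $\eta$ are jointly measurable [19]. We need an explicit form. For Hermitian contractions $\hat S^{(1)},\dots,\hat S^{(k)}$, set

$$
\hat G(b^{(1)},\dots,b^{(k)})=2^{-k-1}\Big[\Big(I+\eta\sum_tb^{(t)}\hat S^{(t)}\Big)^2+I-\eta^2\sum_t(\hat S^{(t)})^2\Big].\tag{S13}
$$

This is positive because $k\eta^2\le1$. Summing over one sign gives the same expression with that index removed. Hence $\hat G$ is a POVM with marginals $(I\pm\eta\hat S^{(t)})/2$, and its marginal on the first $t$ signs does not depend on the later operators.

Given points $\gamma_1,\dots,\gamma_k$, apply $\hat G$ to every earlier copy, with $\hat S^{(t)}=\hat S_{\gamma_t}$ or $\hat S_{\gamma_t^*}$ according to its type. The outcomes with index $t$ reproduce the conditioning in Eq. (S12) for $\gamma=\gamma_t$. By convexity, conditioning on further outcomes can only increase the mean square.

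### C. Proof of part (a)

Let $\gamma$ be uniform on the points

$$
\gamma_t=\sqrt{\pi/2}\,(ie_1+\dots+ie_{t-1}+e_t),\qquad t=1,\dots,k.
$$

They exist and lie in the query ball because $k\le\epsilon^{-2}/16\le\min\{n,2\kappa n/\pi\}$. For $t<t'$ we have $\mathrm{Im}(\gamma_t^\dagger\gamma_{t'})=\pi/2$, so the $\hat S_{\gamma_t}$ anticommute pairwise by Eq. (S1).

It follows that $(\sum_tx_t\hat S_{\gamma_t})^2\le|x|^2I$ for real $x$. Hence $\sum_t\langle\hat S_{\gamma_t}\rangle^2\le1$ in every state, as in Ref. [20]. Applying this to the target conditioned on all outcomes of Eq. (S13) gives $v\le1/k$. By Eq. (S12), $N\ge k/(16\eta^2)\ge1/(32\eta^4)$. ∎

### D. Proof of part (b)

Now let $\gamma_1,\dots,\gamma_k$ be independent and uniform on $|\gamma|=R$. We adapt the entropy argument of Brandão and Harrow [21]. The target may have unbounded entropy, so we first localize it in phase space.

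Let $\hat\tau'$ be the thermal state with $\Sigma^2=1+R^2$. Measure the target with the Kraus operators

$$
\hat K_y=\pi^{-n/2}\hat D(y)\,\hat\tau'^{1/2}\hat D^\dagger(y),\qquad y\in\mathbb C^n.
$$

They are normalized by Eq. (S2). This measurement has two properties.

First, Eq. (S1) gives

$$
\hat K_y\hat D(\gamma)\hat K_y\hat D^\dagger(\gamma)=\pi^{-n}\hat D(y)\,\hat\tau'^{1/2}\hat D(\gamma)\hat\tau'^{1/2}\hat D^\dagger(\gamma)\,\hat D^\dagger(y).
$$

Integrating with Eqs. (S2) and (S4) shows that, averaged over $y$, the measurement multiplies $\langle\hat S_\gamma\rangle$ by $e^{-R^2/(1+R^2)}\ge1/e$.

Second, by Eq. (S2), the post-measurement states average to $\hat\tau'$ after each is displaced by $-y$. By concavity of the von Neumann entropy $H$, their mean entropy is at most

$$
H(\hat\tau')\le H_0\equiv n\ln[e(1+R^2)].
$$

Let $\hat\omega_t$ be the post-measurement target state conditioned on $y$, on $\gamma_1,\dots,\gamma_t$, and on the outcomes with index at most $t$. By the first property and convexity, the quantity in Eq. (S12) is at most $e^2\,\mathbb E\langle\hat S_{\gamma_t}\rangle_{\hat\omega_t}^2$ for every $t\ge1$.

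By the marginal property of Eq. (S13), $\gamma_t$ is independent of the data defining $\hat\omega_{t-1}$. Given those data and $\gamma_t$, the mean of $\hat\omega_t$ is $\hat\omega_{t-1}$. Lemma 1 and the quantum Pinsker inequality therefore give

$$
\begin{aligned}
\mathbb E\langle\hat S_{\gamma_t}\rangle_{\hat\omega_t}^2
&=\mathbb E\langle\hat S_{\gamma_t}\rangle_{\hat\omega_{t-1}}^2+\mathbb E\big(\mathrm{Tr}[\hat S_{\gamma_t}(\hat\omega_t-\hat\omega_{t-1})]\big)^2\\
&\le\lambda+2\,\mathbb E\,D(\hat\omega_t\|\hat\omega_{t-1})\\
&=\lambda+2\,\mathbb E[H(\hat\omega_{t-1})-H(\hat\omega_t)].
\end{aligned}
$$

All mean entropies are finite, since $\mathbb EH(\hat\omega_0)\le H_0$. Averaging over $t$ telescopes the last term, so $v\le e^2(\lambda+2H_0/k)$. Equation (S12) yields

$$
N=\Omega\left(\min\left\{\frac{B^n}{\bar\kappa\,\epsilon^2},\ \frac{\epsilon^{-4}}{n\ln(e+\kappa n)}\right\}\right).\tag{S14}
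$$

Padding with vacuum turns an $n$-mode scheme into an $n'$-mode scheme for any $n'\le n$. Apply Eq. (S14) with $n'=\min\{n,n_0\}$, where $n_0=\max\{2,\lceil2\ln\epsilon^{-1}/\ln B\rceil\}$. For fixed $\kappa$, we have $B^{n_0}\ge\epsilon^{-2}$ and $n'\ln(e+\kappa n')=O(\ln\epsilon^{-1}\ln\ln\epsilon^{-1})$. This proves Eq. (5). ∎

## S8. Lower bound for learning the sign

*Proof of Theorem 5.* Use the signed game with $\eta=3\epsilon\le3/4$. Split Eq. (S10) by the parity of $|J|$, so that $L_{\pm1}=L_{\rm even}\pm L_{\rm odd}$. Then

$$
\Delta=2\,\mathbb E_o\big[L_{\rm odd}^2/L_{\rm even}\big].
$$

The $\hat S_j$ commute, so the AM–GM inequality applies to their joint spectral values. It gives

$$
L_{\rm even}\ge(1-\eta^2)^{K'/2}\ge e^{-K'\eta^2}.
$$

If $|J|$ is odd, the number $q$ in Lemma 2 is odd and hence nonzero. Thus $\mathbb E_\gamma S_J^2\le\lambda$, whichever copies are reflected. Orthonormality of the $b_J$ gives

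$$
\mathbb E_{\gamma,b}L_{\rm odd}^2\le\lambda\sum_{k\ \rm odd}\binom{K'}k\eta^{2k}\le\lambda K'\eta^2e^{K'\eta^2}.
$$

Hence $\mathbb E_{\gamma,b}\Delta\le2K'\eta^2\lambda\,e^{18K\epsilon^2}$, and Eq. (S9) proves Eq. (6). ∎
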